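\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,mathtools,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathscr{F}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\jb}{\langle}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Global curves of solitary waves with point vortices]{Global Curves of Solitary Gravity-Capillary Water Waves with Point Vortices}
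\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite set of submerged points on a vertical line is the set of point vortices of a solitary gravity-capillary water wave on finite depth. No configuration is exceptional, and at small amplitude the vortex strengths are nonzero and alternate in sign. Each family is continued to a global curve, on which the waves are allowed to overhang. The curve is not a loop. Along it the speed becomes critical, or the surface pinches or meets the bottom or the uppermost vortex, or an irrotational wave is shed. Neither the curvature nor the vortex strengths can blow up on their own.
\end{abstract}

\maketitle

\section{Introduction}
A steady water wave is a two-dimensional free-surface flow that looks stationary to an observer moving at a suitable constant speed. The classical theory of such waves takes the flow to be irrotational. Waves with vorticity have been studied intensively since the global bifurcation theorem of Constantin and Strauss \cite{CS}, and we refer to \cite{Survey} for an overview. In most of that work the vorticity fills the fluid. An isolated eddy is better described by localized vorticity, of which a point vortex is the extreme case.

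Shatah, Walsh and Zeng \cite{SWZ} constructed small solitary gravity-capillary waves carrying a point vortex on infinite depth, as well as a global continuum of periodic ones. Stability was studied in \cite{VWW}, and vortex pairs in \cite{Le}. Finite depth was treated by Varholm \cite{V}, who placed $n$ vortices at prescribed points on a vertical line. His main result \cite[Theorem 5.1]{V} gives small solitary waves, provided that an $n\times n$ matrix $\Theta$ determined by the positions is invertible. The configurations for which this fails form a null set, but there are some for every $n$ \cite[Theorem 5.6 and Proposition 5.7]{V}. They could be handled for $n\le2$, while larger $n$ was left open \cite[Remark 5.5]{V}. The theorem also does not guarantee that all $n$ strengths are nonzero.

The global results for solitary waves that we know of concern a single vortex. Without surface tension, Chen, Varholm, Walsh and Wheeler \cite{CVWW} obtained large waves by an argument that relies on monotonicity of the surface. Slease, Walsh and Zhong \cite{SlWZ} constructed small gravity-capillary waves with a vortex near the bottom. They point out that surface tension destroys this monotonicity, so that the limiting behavior of a global curve is hard to characterize, and that closed loops cannot be excluded in their setting. On infinite depth, Du and Zou \cite{DZ} found a global curve of gravity-capillary waves whose surfaces are graphs. Along it a Sobolev norm may blow up, the graph property may be lost, the speed may tend to zero or to the critical value, or irrotational waves may split off.

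In this paper we remove both the invertibility hypothesis and the restriction to small amplitude from the theorem of \cite{V}. For every $n$ and every configuration on a vertical line, Theorem~\ref{thm:local} gives smooth small waves whose vortex strengths are nonzero and alternate in sign. Our main result, Theorem~\ref{thm:global}, continues these waves to a global curve with the vortices held at the same points. It holds for all positive values of gravity, surface tension and depth, and the surface need not be a graph. There is no loop alternative and no alternative of norm blow-up. What remains is that the speed becomes critical, that the surface pinches or meets the bottom or the uppermost vortex, or that an irrotational wave is shed. We do not determine which of these occurs.

The proof rests on two facts. First, in \emph{any} symmetric fluid domain, the strength of the uppermost vortex determines the speed and all the other strengths. This strength can therefore serve as a parameter globally, as was proposed locally for $n=2$ in \cite[Remark 5.5]{V}. Second, Bernoulli's equation bounds the curvature from one side, and together with the univalence of a conformal map this gives bounds on all derivatives. Our use of conformal variables is modeled on \cite{CVWW}, and the continuation theorem is that of \cite{CWW}. Describing vortex equilibria through rational functions is an old idea, see for instance \cite{ON}. The curvature bound uses the inequality of Brezis and Merle \cite{BM}, and is related to the quantization results of \cite{DLMR} for a nonlocal Liouville equation.

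Section~\ref{sec:formulation} contains the formulation, and in Section~\ref{sec:vortices} we solve the equations for the vortices. The remaining equation is given a functional-analytic setting in Section~\ref{sec:setting}, and small solutions are found in Section~\ref{sec:local}. The a priori bounds are proved in Section~\ref{sec:bounds} and the main theorem in Section~\ref{sec:global}. Two quoted theorems are stated in Appendix~\ref{app}.

\section{Formulation}\label{sec:formulation}
\subsection{Traveling waves}
We write $z=x+iy$ and put the bottom at $y=0$. The undisturbed depth $h$, the gravitational acceleration $g$ and the surface tension $\alpha^2$ are positive constants. Fix $n\ge1$ and
\[
1>\theta_1>\dots>\theta_n>0,\qquad y_j\coloneqq\theta_jh,\qquad z_j\coloneqq iy_j .
\]
The free surface $\Gamma$ is a smooth embedded curve in $\{y>0\}$, asymptotic to $y=h$ as $x\to\pm\infty$. It is oriented from left to right, and $\kappa$ is the derivative of its tangent angle with respect to arc length. The fluid domain $\Omega$ lies between the bottom and $\Gamma$, and contains the points $z_j$. If $(u,v)$ is the velocity and $c$ the wave speed, we let $V\coloneqq u-c-iv$ in the moving frame.

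\begin{definition}[Solitary wave]
A solitary wave with vortices of strengths $\gamma_j\in\R$ at the points $z_j$ consists of $\Gamma$, $c$ and a function $V$, holomorphic in $\Omega\setminus\{z_1,\dots,z_n\}$ and smooth up to $\partial\Omega$, such that the relative flow is tangent to $\partial\Omega$, $V\to-c$ at infinity, and
\begin{align}
\tfrac12\abs{V}^2+g(y-h)-\alpha^2\kappa&=\tfrac12c^2&&\text{on $\Gamma$},\label{eq:bern}\\
V(z)&=\frac{\gamma_j}{2\pi i(z-z_j)}+O(z-z_j)&&\text{as $z\to z_j$}.\label{eq:vort}
\end{align}
\end{definition}

Equation \eqref{eq:bern} is Bernoulli's equation. The absence of a constant term in the vorticity equation \eqref{eq:vort} says that each vortex travels with the wave. This is the problem considered in \cite{V}, except that $\Gamma$ may overhang. The \emph{critical speed} $c_*>0$ is the least phase speed of linear waves:
\[
c_*^2\coloneqq\inf_{k>0}m(k),\qquad m(k)\coloneqq\Bigl(\alpha^2k+\frac gk\Bigr)\tanh(hk).
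\]
Rescaling lengths only changes the values of $g$ and $\alpha$. We therefore take $h=\pi$ everywhere except in the statements of Theorems~\ref{thm:local} and~\ref{thm:global}.

\subsection{Conformal variables}
Write $\zeta=\xi+i\sigma$, and let $\Sigma\coloneqq\{\abs\sigma<\pi\}$ and $S\coloneqq\{0<\sigma<\pi\}$.

\begin{definition}[Admissible map]
A function $f\in C^1(\overline\Sigma)$, holomorphic in $\Sigma$, is admissible if it is odd, real on $\R$ and injective on $\overline\Sigma$, if $f'$ has no zeros in $\overline\Sigma$ and tends to $1$ as $\abs\xi\to\infty$, and if the real function $Y(\sigma)\coloneqq-if(i\sigma)$ satisfies $Y(\pi)>y_1$.
\end{definition}

An admissible map defines a symmetric domain $\Omega=f(S)$ with surface $\Gamma=f(\R+i\pi)$. Since $Y'>0$, we can define $\sigma_j\in(0,\pi)$ by $Y(\sigma_j)=y_j$. Set
\[
t_j\coloneqq\cos\sigma_j,\qquad \mu_j\coloneqq\frac{\gamma_j\sin\sigma_j}{2\pi},\qquad F(t)\coloneqq-c+\sum_{j=1}^n\frac{\mu_j}{t-t_j},
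\]
so that $-1<t_1<\dots<t_n<1$, and define $V$ by
\[
V(f(\zeta))\coloneqq F(\cosh\zeta)/f'(\zeta).
\]
The form $V\,dz=F(\cosh\zeta)\,d\zeta$ is real along $\partial\Omega$, so the flow is tangent to the boundary. Moreover, $V\to-c$ at infinity, and the only singularities of $V$ are simple poles at the $z_j$ with residues $\gamma_j/(2\pi i)$.

Let $\Lambda\coloneqq\log f'$ be the branch that is real on $\R$, and write
\[
\Lambda(\xi+i\pi)=\tau(\xi)+i\varphi(\xi),\qquad w(\xi)\coloneqq\im f(\xi+i\pi)-\pi .
\]
Then $\varphi$ is the tangent angle, $\kappa=e^{-\tau}\varphi'$ and $w'=e^\tau\sin\varphi$. Hence \eqref{eq:bern} becomes
\begin{equation}\label{eq:B}
\alpha^2\varphi'=\tfrac12F(-\cosh\xi)^2e^{-\tau}+\bigl(gw-\tfrac12c^2\bigr)e^{\tau}.
\end{equation}

\subsection{The vorticity equation}
On the vertical axis we have $V(iy)=F(\cos\sigma)/Y'(\sigma)$, where $y=Y(\sigma)$. Taylor expansion around $\sigma_j$ gives
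\[
\frac1{(\cos\sigma-t_j)Y'(\sigma)}=-\frac1{(y-y_j)\sin\sigma_j}+\frac{d_j}{Y'(\sigma_j)}+O(y-y_j),
\]
where
\begin{equation}\label{eq:d}
d_j\coloneqq\frac{t_j}{2(1-t_j^2)}+\frac{Y''(\sigma_j)}{2Y'(\sigma_j)\sin\sigma_j}.
\end{equation}
Thus \eqref{eq:vort} is equivalent to the linear system
\begin{equation}\label{eq:V}
c=d_j\mu_j+\sum_{k\ne j}\frac{\mu_k}{t_j-t_k},\qquad j=1,\dots,n.
\end{equation}
For $f(\zeta)=\zeta$ this is the system $\Theta\gamma=c\mathbf 1$ of \cite{V}.

\section{Several point vortices}\label{sec:vortices}
The shape of the surface enters \eqref{eq:V} through the numbers $t_j$ and $d_j$. We begin with a lower bound on $d_j$ that holds for every shape.

\begin{lemma}\label{lem:pick}
If $f$ is admissible, then $Y''(\sigma)/Y'(\sigma)\ge-\frac12\tan(\sigma/2)$ for $0<\sigma<\pi$. Consequently,
\begin{equation}\label{eq:dpos}
1+2d_j(t_j-t)>0\qquad\text{for }-1\le t\le t_j .
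\end{equation}
\end{lemma}
\begin{proof}
The map $\rho=\sin(-i\zeta/2)$ takes $\Sigma$ conformally onto the plane slit along $(-\infty,-1]$ and $[1,\infty)$. On this slit plane define $Z(\rho)\coloneqq-if(\zeta)$, so that $Y(\sigma)=Z(\sin(\sigma/2))$. The function $Z$ is odd, injective and real on $(-1,1)$. It commutes with conjugation, so by injectivity it is real only on $(-1,1)$. As $Z'(0)>0$, it maps the upper half-plane into itself.

The Nevanlinna representation \cite[Chapter II]{Don} now provides real constants $b_0,b_1$ and a positive measure $\nu$ on $\R\setminus(-1,1)$ with
\[
Z(\rho)=b_0+b_1\rho+\int\Bigl(\frac1{x-\rho}-\frac x{1+x^2}\Bigr)d\nu(x).
\]
Therefore $Z'''\ge0$ on $(-1,1)$. Since $Z''(0)=0$, we get $Z''\ge0$ on $(0,1)$, and
\[
\frac{Y''}{Y'}=\frac{\cos(\sigma/2)}2\,\frac{Z''}{Z'}-\frac12\tan(\sigma/2)\ge-\frac12\tan(\sigma/2).
\]
The left side of \eqref{eq:dpos} is affine in $t$ and equals $1$ at $t=t_j$. Its value at $t=-1$ is
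\[
\frac1{1-t_j}+\cot(\sigma_j/2)\frac{Y''(\sigma_j)}{Y'(\sigma_j)}\ge\frac1{1-t_j}-\frac12>0.\qedhere
\]
\end{proof}

\begin{proposition}[Vortex strengths]\label{prop:strengths}
Let $f$ be admissible. For each $\varepsilon\in\R$, the system \eqref{eq:V} has exactly one solution $(\gamma,c)$ with $\gamma_1=\varepsilon$. It satisfies
\begin{equation}\label{eq:square}
F(t)^2=c^2+\sum_{j=1}^n\mu_j^2\,\frac{1+2d_j(t_j-t)}{(t-t_j)^2}.
\end{equation}
If $f(\zeta)=\zeta$ and $\varepsilon>0$, then $(-1)^{j-1}\gamma_j>0$ for every $j$.
\end{proposition}
\begin{proof}
The $j$th equation in \eqref{eq:V} says that
\begin{equation}\label{eq:laurent}
F(t)=\frac{\mu_j}{t-t_j}-d_j\mu_j+O(t-t_j).
\end{equation}
So for any solution, the two sides of \eqref{eq:square} have the same principal part at each $t_j$. They also have the same limit at infinity, and are therefore equal.

Consider a solution with $\mu_1=0$. Then $F(t_1)=0$ by \eqref{eq:laurent}. Evaluating \eqref{eq:square} at $t_1$ and using \eqref{eq:dpos}, we find that $c=\mu_2=\dots=\mu_n=0$. Hence \eqref{eq:V}, viewed as $n$ equations for $(\mu_2,\dots,\mu_n,c)$, has an invertible matrix. This proves the first claim.

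Now let $f(\zeta)=\zeta$ and $\varepsilon>0$. Then
\begin{equation}\label{eq:flat}
1+2d_j(t_j-t)=\frac{1-t_jt}{1-t_j^2},
\end{equation}
which is positive on all of $[-1,1]$. By \eqref{eq:square}, $F$ has no zeros in $[-1,1]$. No $\mu_j$ can vanish, since \eqref{eq:laurent} would then give $F(t_j)=0$. Finally, $F$ has the sign of $\mu_j$ just to the right of $t_j$, and that of $-\mu_{j+1}$ just to the left of $t_{j+1}$. It does not change sign in between, so $\mu_j\mu_{j+1}<0$.
\end{proof}

From now on, $\gamma$, $c$ and $F$ are always those determined by $f$ and $\varepsilon=\gamma_1$. They are linear in $\varepsilon$, and it only remains to solve \eqref{eq:B}.

\section{Functional-analytic setting}\label{sec:setting}
For integers $r,l\ge0$, let $H^r_l$ be the space of functions $u$ with $\jb\xi^lu\in H^r(\R)$, where $\jb\xi=(1+\xi^2)^{1/2}$. Let $X$ consist of the real, even functions in $H^1_1$. Multiplication is continuous from $H^1_1\times H^1_1$ to $H^1_2$, and $H^2_2$ embeds compactly in $H^1_1$. A Fourier multiplier is bounded on $H^r_l$ if its symbol and all derivatives of the symbol are bounded. It maps $H^r_l$ to $H^{r+1}_l$ if they are all $O(\jb k^{-1})$. We write $D=-i\partial_\xi$.

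Our unknown is $\tau\in X$, from which we recover
\[
\Lambda(\zeta)\coloneqq\frac1{2\pi}\int_\R\frac{\hat\tau(k)e^{ik\zeta}}{\cosh(\pi k)}\,dk,\qquad f(\zeta)\coloneqq\int_0^\zeta e^{\Lambda}.
\]
The function $\Lambda$ is holomorphic in $\Sigma$, continuous on $\overline\Sigma$, even, real and integrable on $\R$, and tends to zero as $\abs\xi\to\infty$. It satisfies $\sup\abs\Lambda\le C\norm\tau_X$, and its trace on $\R+i\pi$ is $\tau+i\varphi$ with $\varphi=i\tanh(\pi D)\tau$. Also, $w(\xi)=\int_0^\pi\re(f'-1)(\xi+i\sigma)\,d\sigma$, and the integrand is harmonic and even in $\sigma$. It follows that
\[
w=J(e^\tau\cos\varphi-1),\qquad J\coloneqq\tanh(\pi D)/D .
\]

Let $U$ be the set of $\tau\in X$ for which $f$ is admissible. It contains the origin. For $\tau\in U$ the map $f$ is bi-Lipschitz on $\overline\Sigma$, because it is injective, $f(\zeta)-\zeta$ is bounded, $f'\ne0$ and $f'\to1$. This property is stable under perturbations that are small in the Lipschitz norm, so $U$ is open. The numbers $\sigma_j$ are analytic functions on $U$ by the implicit function theorem. By \eqref{eq:d} and Proposition~\ref{prop:strengths}, the same is true of $\gamma/\varepsilon$ and of $\hat c(\tau)\coloneqq c/\varepsilon$.

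Since $\varphi'=-D\tanh(\pi D)\tau$, equation \eqref{eq:B} can be written as
\begin{equation}\label{eq:semi}
(m(D)-c^2)\tau+N=0,
\end{equation}
where
\begin{multline}\label{eq:N}
N\coloneqq g(e^\tau-1)w+gJ(e^\tau\cos\varphi-1-\tau)-c^2(\sinh\tau-\tau)\\+\tfrac12\bigl(F(-\cosh\xi)^2-c^2\bigr)e^{-\tau}.
\end{multline}
This depends on $\varepsilon$ only through $\varepsilon^2$. We build the condition $\abs c<c_*$ into the parameter by setting
\[
\lambda\coloneqq\frac{\varepsilon^2}{c_*^2-c^2},\qquad\text{that is,}\qquad\varepsilon^2=\frac{\lambda c_*^2}{1+\lambda\hat c(\tau)^2},
\]
and define
\[
\F(\tau,\lambda)\coloneqq\tau+(m(D)-c^2)^{-1}N .
\]

\begin{lemma}\label{lem:F}
The map $\F$ is analytic from a neighborhood of $U\times[0,\infty)$ into $X$, and $\F_\tau$ is Fredholm of index zero. If $\F(\tau,\lambda)=0$ with $\lambda\ge0$, then $\tau\in H^r(\R)$ for all $r$, and $(\tau,\lambda)$ describes a solitary wave with $\abs c<c_*$.
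\end{lemma}
\begin{proof}
The first three terms in \eqref{eq:N} are at least quadratic in $\tau$, and the last one decays exponentially. Hence $N$ is analytic with values in $H^1_2$. For $c^2<c_*^2$, the symbol $(m(k)-c^2)^{-1}$ and its derivatives are $O(\jb k^{-1})$, locally uniformly in $c^2$. Thus $\F(\tau,\lambda)-\tau$ is analytic with values in $H^2_2$, and $\F_\tau$ is a compact perturbation of the identity. Finally, $\tau\in H^r$ with $r\ge1$ implies $N\in H^r$, and then \eqref{eq:semi} gives $\tau\in H^{r+1}$.
\end{proof}

We call the zeros of $\F$ in $U\times[0,\infty)$ \emph{solutions}, and take $\varepsilon\ge0$. Negative $\varepsilon$ is obtained by reversing the flow.

\section{Local bifurcation}\label{sec:local}
We can now construct small waves for every configuration. The leading term of the surface involves the functions
\[
\chi_\theta(x)\coloneqq\frac1{8h^2}\,\frac{1+\cos(\pi\theta)\cosh(\pi x/h)}{(\cosh(\pi x/h)+\cos(\pi\theta))^2},
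\]
which appear in \cite{V} for a single vortex.

\begin{theorem}[Small waves for every configuration]\label{thm:local}
Let $g,\alpha,h>0$, and let $1>\theta_1>\dots>\theta_n>0$ be arbitrary. There is an analytic curve of smooth, symmetric solitary waves with vortices at $z_1,\dots,z_n$, parametrized by $\varepsilon=\gamma_1$ near zero. Their surfaces are graphs $y=h+\eta(x)$, and
\[
\gamma_j=a_j\varepsilon+O(\varepsilon^3),\qquad c=c_1\varepsilon+O(\varepsilon^3),\qquad\eta=\eta_2\varepsilon^2+O(\varepsilon^4),
\]
where the last expansion holds in every $H^r(\R)$. Here $(-1)^{j-1}a_j>0$ for all $j$, and
\[
\eta_2=-(g-\alpha^2\partial_x^2)^{-1}\sum_{j=1}^na_j^2\chi_{\theta_j}.
\]
The curve contains all solutions near the origin of $U\times[0,\infty)$.
\end{theorem}
\begin{proof}
We have $\F(0,0)=0$, and $\F_\tau(0,0)$ is the identity. By the implicit function theorem, the zeros of $\F$ near the origin form an analytic curve $\tau=\tilde\tau(\lambda)$. Along it $\varepsilon^2=c_*^2\lambda+O(\lambda^2)$, so $\tau$ is an analytic function of $\varepsilon^2$. This gives the expansions of $\gamma_j$ and $c$, with $(a,c_1)$ the solution of \eqref{eq:V} for $f(\zeta)=\zeta$ and $\gamma_1=1$. The signs of the $a_j$ come from Proposition~\ref{prop:strengths}.

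By \eqref{eq:square} and \eqref{eq:flat}, we have $N=\varepsilon^2\chi+O(\varepsilon^4)$ in $H^1$, where $\chi\coloneqq\sum_ja_j^2\chi_{\theta_j}$. Induction on $r$ in \eqref{eq:semi} then yields $\tau=-\varepsilon^2m(D)^{-1}\chi+O(\varepsilon^4)$ in every $H^r$. Since $Jm(D)^{-1}=(g+\alpha^2D^2)^{-1}$, we get $w=\eta_2\varepsilon^2+O(\varepsilon^4)$. The function $\re f(\xi+i\pi)-\xi$ and its derivatives are uniformly $O(\varepsilon^2)$. Hence the surface is a graph, and $\eta$ has the same expansion as $w$.
\end{proof}

\begin{remark}
The solutions of $\Theta\gamma=c\mathbf1$ form a line, so the configurations excluded in \cite{V} are exactly those with $c_1=0$. They are exceptional only when $c$ is used as the parameter. The theorem also shows that the waves are smooth, which was left open in \cite[Remark 4.2]{V}. Since $\eta_2$ is a positive combination of single-vortex profiles, \cite[Theorem 4.6]{V} shows that $\eta_2(0)<0$ and $\eta_2''(0)>0$ for every configuration.
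\end{remark}

\begin{remark}
Some restriction on the positions is needed. In a flat channel, the vertical velocity induced by a vortex vanishes in the interior only on the vertical line through it. Two vortices can therefore be in equilibrium only if they are aligned.
\end{remark}

\section{A priori bounds}\label{sec:bounds}
Let $L(p,q)$ denote the length of the arc of $\Gamma$ between $p$ and $q$. For $\ell>0$ we measure how far the surface is from contact by
\begin{equation}\label{eq:delta}
\delta_\ell(\Gamma)\coloneqq\min\Bigl\{\frac{\dist(\Gamma,\R\cup\{z_1\})}h,\ \inf_{L(p,q)\ge\ell}\frac{\abs{p-q}}{L(p,q)}\Bigr\}.
\end{equation}
This number lies in $(0,1]$ for every solution. It ignores arcs shorter than $\ell$, so a lower bound on it does not in itself exclude corners or cusps.

\begin{lemma}\label{lem:onesided}
Every solution satisfies $-\pi<w\le c^2/(2g)$ and $\varphi'\ge-Ke^\tau$, where $K\coloneqq(\pi g+c_*^2/2)/\alpha^2$.
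\end{lemma}
\begin{proof}
The surface lies above the bottom, so $w>-\pi$, and the bound on $\varphi'$ follows from \eqref{eq:B}. Suppose that $w$ has a positive maximum at $\xi_0$. Then $\im f$ attains its maximum over $\overline S$ at $\xi_0+i\pi$, so $\re f'>0$ there by the Hopf lemma. Thus $\cos\varphi(\xi_0)=1$ and $e^\tau\varphi'=w''\le0$ at $\xi_0$. Now \eqref{eq:B} gives $gw(\xi_0)\le c^2/2$.
\end{proof}

In particular, $\Omega$ lies in a horizontal strip of height $H\coloneqq\pi+c_*^2/(2g)$. We will also use the Poisson formula for $S$. The bounded harmonic function $\im\Lambda'=-\partial_\sigma\re\Lambda$ vanishes on $\R$ and equals $\varphi'$ on $\R+i\pi$, so
\begin{equation}\label{eq:P}
\im\Lambda'(\xi+i\sigma)=(P_\sigma*\varphi')(\xi),\qquad P_\sigma(\xi)\coloneqq\frac1{2\pi}\frac{\sin\sigma}{\cosh\xi+\cos\sigma}.
\end{equation}
The kernel is positive, with integral $\sigma/\pi$. Integration in $\sigma$ gives, for $0<\sigma\le\pi$,
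\begin{equation}\label{eq:Q}
\Lambda(\xi)-\re\Lambda(\xi+i\sigma)=(Q_\sigma*\varphi')(\xi),\qquad Q_\sigma(\xi)\coloneqq\frac1{2\pi}\log\frac{\cosh\xi+1}{\cosh\xi+\cos\sigma}.
\end{equation}

\begin{proposition}[Bounds away from contact]\label{prop:bounds}
Let $\ell_0\coloneqq\pi e^{-K}/4$ and $\delta\in(0,1]$. On the set of solutions with $\delta_{\ell_0}(\Gamma)\ge\delta$, the strengths $\gamma_j$ and the norms $\norm\Lambda_{C^r(\overline S)}$, $r\ge0$, are bounded. On the same set, the numbers $0,\sigma_n,\dots,\sigma_1,\pi$ are uniformly separated.
\end{proposition}
\begin{proof}
Constants $C$ depend only on $\delta$, $g$, $\alpha$ and the $\theta_j$. We use Theorem~\ref{thm:koebe} repeatedly.

\emph{Step 1: An upper bound for $M\coloneqq\sup\abs{f'}$.} We may assume that $M>2$, and then the supremum is attained at a point $\xi_0+i\pi$. By Lemma~\ref{lem:onesided} and \eqref{eq:P}, we have $\im\Lambda'\ge-KM$ in $S$. Hence $\abs{f'}\ge Me^{-K}$ at the point $\xi_0+i(\pi-1/M)$.

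For $2/M\le\rho\le1$, let $B_\rho$ be the part of $S$ within distance $\rho$ of $\xi_0+i\pi$. It contains the disk of radius $1/M$ around the point just mentioned. By the one-quarter theorem, $f(B_\rho)$ contains a disk of radius $r_0\coloneqq e^{-K}/4$. Its area $A(\rho)$ is therefore at least $\pi r_0^2$, and its perimeter is at least $2\pi r_0=2\ell_0$.

The boundary of $f(B_\rho)$ consists of an arc of $\Gamma$ of length $L_1$, and the image of a semicircle, of length $L_2$. If $L_1\ge\ell_0$, then $L_2\ge\delta L_1$ by \eqref{eq:delta}. If $L_1<\ell_0$, then $L_2>\ell_0>L_1$. In both cases
\[
A(\rho)\le H(L_1+L_2)/2\le HL_2/\delta .
\]
The Cauchy--Schwarz inequality gives $L_2^2\le\pi\rho A'(\rho)$, so $(-1/A)'\ge\delta^2/(\pi H^2\rho)$. Integrating from $2/M$ to $1$, we obtain
\[
\frac1{\pi r_0^2}\ge\frac{\delta^2}{\pi H^2}\log\frac M2 .
\]
Thus $M\le C$. From now on $M$ denotes a common upper bound for $\abs{f'}$. Since $Y'\le M$ and $Y(\pi)-y_1\ge\delta$, the numbers $0,\sigma_n,\dots,\sigma_1,\pi$ are uniformly separated.

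\emph{Step 2: Total curvature and vortex strengths.} As $f$ is univalent in $\Sigma$, we have $\abs{\Lambda'}=\abs{f''/f'}\le8/\pi$ for $\abs\sigma\le\pi/2$. We use \eqref{eq:P} with $\sigma=\pi/2$, together with $\varphi'+KM\ge0$, to get
\begin{equation}\label{eq:mass}
\int_I\abs{\varphi'}\,d\xi\le C\qquad\text{for every interval $I$ of length one.}
\end{equation}
Then \eqref{eq:B} yields $\int_0^1F(-\cosh\xi)^2\,d\xi\le C$. The functions $1$ and $(\cosh\xi+t_j)^{-1}$ are linearly independent on $(0,1)$, uniformly so by Step~1 and compactness. Hence the $\mu_j$ and the $\gamma_j$ are bounded.

Next we apply Theorem~\ref{thm:koebe} to $u\mapsto f(\xi+4\artanh u)$, where $\xi\in\R$. The point $f(\xi)$ has distance at least $\delta$ from $\partial f(\Sigma)$, so $\abs{f'(\xi)}\ge\delta/4$. The distortion estimate at $u=i\tan(\sigma/4)$ then gives
\begin{equation}\label{eq:lower}
\abs{f'(\xi+i\sigma)}\ge(\pi-\sigma)/C,\qquad0\le\sigma<\pi .
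\end{equation}

\emph{Step 3: The curvature does not concentrate.} We claim that there is a $\rho\in(0,1)$, the same for all the solutions considered, such that
\begin{equation}\label{eq:small}
\int_I\abs{\varphi'}\,d\xi\le\pi/4\qquad\text{for every interval $I$ of length $3\rho$.}
\end{equation}
If not, there are solutions violating this inequality on intervals with centers $\xi_k$ and lengths tending to zero. The functions $\varphi_k(\xi_k+\xi)-\varphi_k(\xi_k)+KM\xi$ are nondecreasing, and locally uniformly bounded by \eqref{eq:mass}. By Helly's theorem we may assume that $\varphi_k(\xi_k+\cdot)-\varphi_k(\xi_k)$ converges pointwise to a function $\varphi_\infty$. This function has a jump $\nu_0\ge\pi/4$ at the origin. We show that $\nu_0\le\pi$ and that $\nu_0\in2\pi\Z$, which is a contradiction.

Fix $\sigma\in(0,\pi)$. The left side of \eqref{eq:Q} is at most $C-\log(\pi-\sigma)$, by Step~1 and \eqref{eq:lower}. The kernel $Q_\sigma$ is continuous and positive, with integral at most $\pi$, and $\varphi_k'+KM\ge0$. Evaluating \eqref{eq:Q} at $\xi_k$ and letting $k\to\infty$, we find
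\[
-\frac{\nu_0}\pi\log\cos(\sigma/2)=\nu_0Q_\sigma(0)\le C-\log(\pi-\sigma).
\]
Letting $\sigma\to\pi$ shows that $\nu_0\le\pi$.

For the second assertion, let $G(\zeta)\coloneqq F(\cosh\zeta)^2/(2f'(\zeta))$. Multiplying \eqref{eq:B} by $e^{-i\varphi}$ gives
\begin{equation}\label{eq:force}
i\alpha^2(e^{-i\varphi})'=G(\xi+i\pi)+\bigl(gw-\tfrac12c^2\bigr)e^{\tau-i\varphi},
\end{equation}
and the last term is bounded by $C$. For each solution, $G$ is holomorphic and bounded in the strip $\sigma_0\le\sigma<\pi$, where $\sigma_0\coloneqq(\sigma_1+\pi)/2$, and continuous up to $\sigma=\pi$. On the line $\sigma=\sigma_0$ we have the uniform bound $\abs G\le C$, by Steps~1 and~2. For $r>0$, the function
\[
\psi_r(\zeta)\coloneqq\frac{r^2}{(r+i(\zeta-\xi_k-i\pi))^2}
\]
is holomorphic near $\{\sigma\le\pi\}$, and its $L^1$ norm on each horizontal line in that half-plane is at most $\pi r$. We integrate \eqref{eq:force} against $\psi_r$, and use Cauchy's theorem to move the integral of $\psi_rG$ to the line $\sigma=\sigma_0$. After an integration by parts, this gives
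\[
\Bigl|\int_\R e^{-i\varphi_k(\xi_k+\xi)}\,\frac d{d\xi}(1+i\xi/r)^{-2}\,d\xi\Bigr|\le Cr .
\]
By dominated convergence, the same inequality holds with $\varphi_\infty(\xi)$ in the exponent. Substituting $\xi=r\xi'$ and letting $r\to0$, we obtain $e^{-i\varphi_\infty(0+)}=e^{-i\varphi_\infty(0-)}$. Hence $\nu_0\in2\pi\Z$, and \eqref{eq:small} is proved.

\emph{Step 4: Regularity.} Let $I'$ be an interval of length $\rho$, and $I$ the concentric interval of length $3\rho$. Note that $Q_\pi(\xi)=\pi^{-1}\log\coth(\abs\xi/2)$ decays exponentially. By \eqref{eq:Q}, \eqref{eq:mass} and \eqref{eq:lower},
\[
-\tau(\xi)\le C+\int_IQ_\pi(\xi-\xi')\abs{\varphi'(\xi')}\,d\xi',\qquad\xi\in I'.
\]
As in \cite{BM}, we apply Jensen's inequality, with a probability measure $\nu$ on $I$ proportional to $\abs{\varphi'}\,d\xi'$. (If $\varphi'$ vanishes on $I$, any probability measure will do.) In view of \eqref{eq:small}, this yields
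\[
e^{-2\tau(\xi)}\le C\int_I\coth(\abs{\xi-\xi'}/2)^{1/2}\,d\nu(\xi'),
\]
and therefore $\int_{I'}e^{-2\tau}\,d\xi\le C$. By \eqref{eq:B}, the $L^2$ norms of $\varphi'$ on unit intervals are bounded. Since $Q_\pi\in L^2$ decays exponentially, \eqref{eq:Q} now gives $\abs\tau\le C$, and then \eqref{eq:B} gives $\abs{\varphi'}\le C$.

It follows that $\abs{\im\Lambda'}\le C$ in $\Sigma$, so $\abs{\Lambda''}\le C/(\pi-\sigma)$ in $S$. Both $\Lambda$ and $\Lambda'$ are bounded on $\R$. Hence $\abs{\Lambda'}\le C(1+\abs{\log(\pi-\sigma)})$, and $\Lambda$ is bounded in $C^{1/2}(\overline S)$. Finally, a bound on $\Lambda$ in $C^{r+1/2}(\overline S)$ gives a bound on $\varphi$ in $C^{r+3/2}(\R)$ by \eqref{eq:B}. The Schauder estimate for the harmonic function $\im\Lambda$ then bounds $\Lambda$ in $C^{r+3/2}(\overline S)$. The proposition follows by induction.
\end{proof}

\section{Global bifurcation}\label{sec:global}
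Because the domain is unbounded, these bounds do not give compactness by themselves. We say that a sequence of solutions \emph{sheds a wave} if there are $x_k\to\infty$ such that the waves, translated by $-x_k$, converge locally smoothly to an irrotational steady wave whose surface is not flat. More precisely, the translated conformal maps converge in $C^\infty_{\mathrm{loc}}(\overline S)$ to an injective map with nonconstant $w$, which solves \eqref{eq:B} with $F\equiv-c$, where $c=\lim c_k$.

\begin{lemma}\label{lem:compact}
Let $(\tau_k,\lambda_k)$ be solutions with $\sup_k\abs{c_k}<c_*$, and with $\inf_k\delta_\ell(\Gamma_k)>0$ for each $\ell>0$. Then some subsequence either converges in $U\times[0,\infty)$ or sheds a wave.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:bounds} we may assume that $c_k\to c$, and that $\varepsilon_k$ and $\lambda_k$ converge. For any real $\xi_k$, the maps $f_k(\xi_k+\cdot)-f_k(\xi_k)$ have a subsequence converging in $C^\infty_{\mathrm{loc}}(\overline\Sigma)$.

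Every such limit is injective on $\overline\Sigma$. Indeed, it is univalent in $\Sigma$ by Hurwitz's theorem. By the open mapping theorem, a boundary point then cannot have the same image as an interior point. The lower bounds on $\delta_\ell$ show that the limit is injective on each boundary line, and that the images of the two lines lie on opposite sides of $\R$.

Suppose first that $\tau_k+i\varphi_k\to0$ as $\abs\xi\to\infty$, uniformly in $k$. Given $\beta>0$, we then have $\abs{\tau_k+i\varphi_k}\le\beta$ outside a fixed interval. The norms of $\varphi_k$ and $w_k$ in $H^0_1$ are at most $C\norm{\tau_k}_X$, so \eqref{eq:semi} and \eqref{eq:N} give
\[
\norm{\tau_k}_X\le C\norm{N_k}_{H^0_1}\le C\beta\norm{\tau_k}_X+C_\beta .
\]
Taking $\beta$ small, we see that $\tau_k$ is bounded in $X$. Then $N_k$ is bounded in $H^1_2$ and $\tau_k$ in $H^2_2$, so a subsequence converges in $X$. The limiting map is injective and has $Y(\pi)>y_1$, which means that the limit belongs to $U$.

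Suppose instead that the decay is not uniform. Then for every sufficiently small $\beta>0$ there is a subsequence for which the largest point $\xi_k$ with $\abs{\tau_k+i\varphi_k}=\beta$ tends to infinity. The equation $2\pi gb^2=c^2(b+1)$ has at most one positive root $b$, and we choose $\beta\ne\abs{\log b}$ for that root. Let $f_\infty$ be a limit of $f_k(\xi_k+\cdot)-f_k(\xi_k)$, and note that $x_k\coloneqq f_k(\xi_k)\to\infty$. Since $F_k(-\cosh(\xi_k+\xi))\to-c$, the limit solves \eqref{eq:B} with $F\equiv-c$.

If its surface were flat, we would have $f_\infty(\zeta)=b\zeta$ for some $b>0$ with $\abs{\log b}=\beta$. Equation \eqref{eq:B} would then read
\[
(b-1)\bigl(2\pi gb^2-c^2(b+1)\bigr)=0,
\]
contrary to the choice of $\beta$. Hence the subsequence sheds a wave.
\end{proof}

We are ready for the main result.

\begin{theorem}[Global curve for every configuration]\label{thm:global}
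Let $g,\alpha,h>0$, and let $1>\theta_1>\dots>\theta_n>0$ be arbitrary. The waves of Theorem~\ref{thm:local} with small $\varepsilon>0$ lie on a continuous curve of smooth, symmetric solitary waves with vortices at $z_1,\dots,z_n$. This curve is parametrized by $s\in(0,\infty)$, and has the following properties.
\begin{enumerate}[(a)]
\item It admits an analytic reparametrization near each point. For all large $s$ it stays outside the initial arc of small waves.
\item We have $\gamma_1(s)>0$ and $\abs{c(s)}<c_*$ for all $s$. Each of $\gamma_2,\dots,\gamma_n$ vanishes at most on a discrete set of values of $s$.
\item There is a sequence $s_k\to\infty$ along which one of the following holds:
\begin{enumerate}[(i)]
\item (Critical speed) $\abs{c(s_k)}\to c_*$.
\item (Contact) $\delta_\ell(\Gamma(s_k))\to0$ for some fixed $\ell>0$.
\item (Shedding) The sequence sheds a wave.
\end{enumerate}
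\end{enumerate}
\end{theorem}
\begin{proof}
If $\lambda>0$, then $F(-\cosh\xi)^2$ is not constant, so $\F(0,\lambda)\ne0$. The local curve $(\tilde\tau(\lambda),\lambda)$, $0<\lambda<\lambda_*$, therefore lies in $(U\setminus\{0\})\times(0,\infty)$. For $\lambda_*$ small, $\F_\tau$ is invertible along it. By Lemma~\ref{lem:F} we can apply Theorem~\ref{thm:cww} on $(U\setminus\{0\})\times(0,\infty)$, which gives a curve satisfying (a).

The inequalities in (b) hold because $0<\lambda<\infty$. By local analyticity, the set of $s$ near which $\gamma_j$ vanishes identically is both open and closed, and any zero of $\gamma_j$ outside this set is isolated. The set is not all of $(0,\infty)$, since $a_j\ne0$, so it is empty. This proves (b).

Assume that (c) fails, and take any sequence $s_k\to\infty$. No subsequence satisfies (i) or (ii), so Lemma~\ref{lem:compact} applies. No subsequence satisfies (iii) either, and hence a subsequence converges to a solution $(\tau,\lambda)\in U\times[0,\infty)$.

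If $\tau=0$, then $\lambda=0$ by the first sentence of the proof. Conversely, if $\lambda=0$, then $c=0$ and $F=0$. Lemma~\ref{lem:onesided} gives $w\le0$, so $\varphi'\le0$ by \eqref{eq:B}. As $\varphi$ vanishes at $\pm\infty$, we get $\varphi=0$ and $\tau=0$. But the limit cannot be $(0,0)$, for the subsequence would then eventually lie on the local curve by Theorem~\ref{thm:local}, contradicting (a).

We have shown that every sequence $s_k\to\infty$ has a subsequence along which the curve converges in $(U\setminus\{0\})\times(0,\infty)$. This rules out both alternatives in Theorem~\ref{thm:cww}, a contradiction.
\end{proof}

\begin{remark}
In alternative (ii) the surface approaches the bottom or the uppermost vortex, or else it pinches, in the sense that the ratio of chord to arc tends to zero on arcs of length at least $\ell$. By Proposition~\ref{prop:bounds}, the vortex strengths and the curvature, with all its derivatives, stay bounded on any part of the curve where (ii) does not occur. In particular, the curve cannot end merely because a vertical tangent, a stagnation point on the surface, a corner or a cusp appears.
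\end{remark}

\begin{remark}
One may fix the conformal heights $\sigma_j$ instead of the physical heights $y_j$, and let the vortices move along the axis. The condition $Y(\pi)>y_1$ is then dropped. The distance from $\Gamma$ to $z_1$ was only used to preserve this condition and to keep $\sigma_1$ away from $\pi$. The same proofs therefore give Theorem~\ref{thm:global} with $z_1$ deleted from \eqref{eq:delta}.
\end{remark}

\appendix
\section{}\label{app}
We record two known theorems used above. The first collects classical estimates of Koebe and Bieberbach \cite[Section 1.3]{Pom}.

\begin{theorem}[Univalent functions]\label{thm:koebe}
If $\phi$ is holomorphic and injective in the unit disk $\mathbb D$, then $\abs{\phi''(0)}\le4\abs{\phi'(0)}$ and
\[
\tfrac14\abs{\phi'(0)}\le\dist(\phi(0),\partial\phi(\mathbb D))\le\abs{\phi'(0)},\qquad\abs{\phi'(u)}\ge\frac{1-\abs u}{(1+\abs u)^3}\abs{\phi'(0)}\quad(u\in\mathbb D).
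\]
\end{theorem}

The second is \cite[Theorem 6.1]{CWW}, a variant of the analytic global bifurcation theory of Dancer and of Buffoni and Toland \cite{BT}.

\begin{theorem}[Analytic continuation]\label{thm:cww}
Let $\mathcal X$ and $\mathcal Y$ be Banach spaces, and let $\mathcal U\subseteq\mathcal X$ be open with $0\in\partial\mathcal U$. Let $\F\colon\mathcal U\times(0,\infty)\to\mathcal Y$ be analytic, with $\F_x$ Fredholm of index zero at every zero of $\F$. Suppose that $\mathscr C_{\mathrm{loc}}=\{(\tilde x(\lambda),\lambda):0<\lambda<\lambda_*\}$ is a continuous curve of zeros along which $\F_x$ is invertible, and that $\tilde x(\lambda)\to0$ as $\lambda\to0$.

Then $\mathscr C_{\mathrm{loc}}$ is contained in a continuous curve of zeros $(x(s),\lambda(s))$, $0<s<\infty$. This curve can be reparametrized analytically near each point, and lies outside $\mathscr C_{\mathrm{loc}}$ for all large $s$. Moreover, with
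\[
\mathcal N(s)\coloneqq\norm{x(s)}+\frac1{\dist(x(s),\partial\mathcal U)}+\lambda(s)+\frac1{\lambda(s)},
\]
either $\mathcal N(s)\to\infty$ as $s\to\infty$, or there is a sequence $s_k\to\infty$ such that $\mathcal N(s_k)$ is bounded and $x(s_k)$ has no convergent subsequence.
\end{theorem}

\end{document}
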